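\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\CC{\mathcal{C}}
\def\JJ{\mathcal{J}}\def\MM{\mathcal{M}}\def\PP{\mathcal{P}}\def\UU{\mathcal{U}}
\def\X{\widetilde{X}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\f{\mathbf{f}}\def\s{\mathbf{s}}
\def\u{\mathbf{u}}\def\v{\mathbf{v}}\def\w{\mathbf{w}}\def\x{\mathbf{x}}
\def\tv{\widetilde{\mathbf{v}}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
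\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\def\Stabd{\Stab^{\dagger}}

\begin{document}

\title[Birationality of moduli spaces on Enriques surfaces]
{Birationality via a reflection group for moduli spaces of stable objects on an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nuer and Yoshioka: on a complex Enriques surface $X$, the moduli spaces $M_\sigma(\v)$ and $M_\tau(\v)$ attached to a Mukai vector of positive square and two generic stability conditions are birational, by a map induced by a derived (anti-)autoequivalence. The proof does not classify walls. We deform the real part of the central charge to $-\langle\v,-\rangle$, move the imaginary part by a hyperbolic reflection group, and treat all remaining walls with one dimension estimate. As a by-product, the birational map can be chosen to be an isomorphism in codimension one on every Enriques surface, provided that $\v^2\neq2$.
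\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland stability conditions have become a basic tool in the birational geometry of moduli spaces of sheaves. A Mukai vector $\v$ divides the stability manifold into chambers, each with its own moduli space $M_\sigma(\v)$. If these spaces are all birational, then Fourier--Mukai transforms reduce many questions about $M_\sigma(\v)$ to questions about a familiar moduli space, such as a Hilbert scheme of points. Birationality is not evident, because a wall can be \emph{totally semistable}: it can destabilize every object in a component of the moduli space.

Bayer and Macr\`i \cite{BM14} overcame this difficulty for K3 surfaces, and Nuer and Yoshioka \cite{NY20} for Enriques surfaces, by classifying the walls and crossing each type separately. The aim of this paper is to show that the difficult walls need never be crossed. After a single (anti-)autoequivalence, any two chambers are joined by a path along which the general object of every component stays stable.

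\subsection*{Summary of Results and Techniques}
Let $X$ be a complex Enriques surface with K3 cover $\varpi:\X\to X$. We write $\Lambda=H^*_{\mathrm{alg}}(X,\Z)$ for its Mukai lattice and $\Stabd(X)$ for the distinguished component of its stability manifold. We prove the following.

\begin{Thm}\label{Thm:Main}
Suppose that $\v\in\Lambda$ has $\v^2>0$ and that $\sigma,\tau\in\Stabd(X)$ lie on no wall for $\v$.
\begin{enumerate}
\item $M_\sigma(\v)$ is birational to $M_\tau(\v)$.
\item There are an (anti-)autoequivalence $\Phi$ of $\Db(X)$ and a common dense open subset $U$ of $M_\sigma(\v)$ and $M_\tau(\v)$ such that, for each $u\in U$, the corresponding polystable objects $E_u\in M_\sigma(\v)$ and $F_u\in M_\tau(\v)$ satisfy $F_u\cong\Phi(E_u)$. If
\begin{equation}\label{eqn:Hyp}
\Pic(\X)=\varpi^*\Pic(X)\qquad\text{or}\qquad\v^2\neq2,
\end{equation}
then $U$ can be chosen with complement of codimension at least two in both spaces.
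\end{enumerate}
\end{Thm}

This is \cite[Theorem 1.1]{NY20}, except that the last assertion is made there only under the first alternative in \eqref{eqn:Hyp}. The surface may be nodal, $\v$ may be divisible, and the moduli spaces may be reducible.

The proof has three steps. First, every chamber contains a stability condition with central charge $\langle-\v+i\eta,-\rangle$, where $\eta$ lies in the positive cone of $\v^\perp$ (Lemma \ref{Lem:Normalize}). For central charges of this form, every Jordan--H\"older factor of a semistable object of class $\v$ pairs positively with $\v$, simply because its mass is positive.

Second, this positivity shows that properly semistable objects have positive codimension, as long as $\eta$ avoids certain hyperplanes, which we call mirrors (Proposition \ref{Prop:Codim}).

Third, the reflections in the mirrors come from Hodge isometries of the Mukai lattice of $\X$. Using them, we arrange that no mirror separates the vectors $\eta$ belonging to $\sigma$ and $\tau$ (Lemma \ref{Lem:Segment}). The derived Torelli theorem and Bridgeland's covering theorem lift the required isometry to the functor $\Phi$ (Proposition \ref{Prop:Lift}). We never have to study semistable objects on a mirror.

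\subsection*{Relation to other work}
The only earlier proof in this generality that we know of is the original one, which runs through Sections 4--11 of \cite{NY20}. It also determines the contraction attached to each wall, which our argument does not do. We use no result of that paper. In particular, we need none of its Pell equations, tilted hearts, Uhlenbeck contractions or twisted K3 surfaces. Nor do we need the nonemptiness and dimension theorems for moduli of sheaves on $X$. Beckmann \cite{Bec20} gave a short proof of part (1) for generic $X$ and primitive $\varpi^*\v$. It rests on constant cycle subvarieties and on the K3 theorem of \cite{BM14}, neither of which is used here. Apart from foundational facts, our inputs are Theorems \ref{Thm:K3} and \ref{Thm:Enriques}, which concern only stability manifolds and autoequivalences.

Several ingredients are borrowed. Central charges whose real part is proportional to $\v$ appear in \cite[Section 10]{BM14}, in the study of the movable cone. Our mirrors come from the classes that define divisorial walls on $\X$ in \cite{BM14}, and the reflection group is modelled on Markman's \cite{Mar11}. The isometry \eqref{eqn:rho} is the one computed in \cite[Proposition 10.1]{NY20}. Proposition \ref{Prop:Lift} combines the arguments of \cite[Proposition 1.4]{Huy16} and \cite[Corollary 3.8]{MMS09}. Lemma \ref{Lem:Stable} follows Kim \cite{Kim98} and Nuer \cite{Nue16}, and Proposition \ref{Prop:JH} adapts Crawley-Boevey's count of modules over a preprojective algebra \cite[Section 6]{CB03}. Among recent work, \cite{NTT26} also deforms a stability condition while keeping the moduli stack fixed, in order to identify walls with vertical walls. The paper \cite{Yos26} uses the corresponding chambers in $\v^\perp$ on a K3 surface, together with the classification in \cite{BM14}.

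\subsection*{Notation}
We work over $\C$. (The review section of \cite{NY20} allows any algebraically closed field of characteristic different from two, but the proof of part (2) given there uses the complex Torelli theorem, as does ours.) We write $\iota$ for the covering involution of $\X$ and for its action on cohomology, $E(K)$ for $E\otimes\omega_X$, and $E^\vee$ for the derived dual. The dimensions of $\Hom$ and $\Ext^i$ are denoted by $\hom$ and $\ext^i$. Dimensions of constructible subsets of stacks are stack dimensions, so a single object $E$ has dimension $-\hom(E,E)$.

\section{Review: Stability conditions, autoequivalences, and moduli spaces}\label{sec:Review}

This section collects the results that we take from the literature.

\subsection{The Mukai lattices}
The Mukai pairing $\langle\v(E),\v(F)\rangle=-\chi(E,F)$ on $\Lambda$ has signature $(2,10)$, and $\x^2\equiv\rk\x\pmod2$. Let $N\subset H^*(\X,\Z)$ be the algebraic Mukai lattice of $\X$, of signature $(2,\rho(\X))$. The maps $\varpi^*:\Lambda\to N$ and $\varpi_*:N\to\Lambda$ are adjoint, and $\varpi^*\varpi_*=1+\iota$. The map $\varpi^*$ doubles the pairing and identifies $\Lambda_\Q$ with the $\iota$-invariant part of $H^*(\X,\Q)$. A class $\varpi_*\f$ has even rank, and hence even square.

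An anti-invariant class in $N$ has the form $(0,D,0)$ with $D$ orthogonal to an invariant ample divisor. By the Hodge index theorem and Riemann--Roch,
\begin{equation}\label{eqn:Anti}
\ker\varpi_*=\{\f\in N\mid\iota\f=-\f\}\text{ is negative definite and contains no class of square }-2.
\end{equation}

\subsection{Stability conditions and autoequivalences}
A stability condition $\sigma$ has a slicing $\PP_\sigma$ and a central charge $Z_\sigma=\langle\mho_\sigma,-\rangle$. The vectors in $N_\C$ whose real and imaginary parts span a positive definite plane form two connected components, exchanged by complex conjugation. Let $P^+(\X)$ be the one containing $e^{i\omega}$ for $\omega$ ample. Let $P_0^+(\X)\subset P^+(\X)$ be the set of vectors orthogonal to no $(-2)$-class of $N$.

\begin{Thm}\label{Thm:K3}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Bri08})} The map $\Stabd(\X)\to P_0^+(\X)$, $\sigma\mapsto\mho_\sigma$, is a covering. The group of autoequivalences that preserve $\Stabd(\X)$ and act trivially on $H^*(\X,\Z)$ acts simply transitively on each fiber.
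\item \textup{(\cite[Section 1.3 and Appendix]{Har12})} Every Hodge isometry of $H^*(\X,\Z)$ preserving $P^+(\X)$ is induced by an autoequivalence preserving $\Stabd(\X)$.
\end{enumerate}
\end{Thm}

The derived dual acts on $H^*(\X,\Z)$ by the Hodge isometry $D(r,c,s)=(r,-c,s)$. It takes a stability condition $\sigma$ to the stability condition $\sigma^\vee$ with
\begin{equation}\label{eqn:Dual}
\PP_{\sigma^\vee}(\phi)=\PP_\sigma(-\phi)^\vee,\qquad\mho_{\sigma^\vee}=\overline{D\mho_\sigma}.
\end{equation}
This operation sends $e^{\beta+i\omega}$ to $e^{-\beta+i\omega}$ and preserves the stability of skyscraper sheaves. It therefore preserves the set of geometric stability conditions \cite[Section 10]{Bri08}, and hence $\Stabd(\X)$.

\begin{Thm}\label{Thm:Enriques}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition 3.1 and Corollary 3.8]{MMS09})} Each $\sigma\in\Stabd(X)$ induces an $\iota^*$-invariant $\widetilde\sigma\in\Stabd(\X)$ with $\mho_{\widetilde\sigma}=\varpi^*\mho_\sigma$, such that $E\in\PP_\sigma(\phi)$ if and only if $\varpi^*E\in\PP_{\widetilde\sigma}(\phi)$. The map $\sigma\mapsto\mho_\sigma$ is a covering of
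\[
P_0^+(X):=\{\mho\in\Lambda_\C\mid\varpi^*\mho\in P_0^+(\X)\}.
\]
\item \textup{(\cite[Theorem 4.5]{BrM17})} If an autoequivalence $\Psi$ of $\Db(\X)$ satisfies $\iota^*\circ\Psi\cong\Psi\circ\iota^*$, then there is an autoequivalence $\Phi$ of $\Db(X)$ with $\varpi^*\circ\Phi\cong\Psi\circ\varpi^*$.
\end{enumerate}
\end{Thm}

In particular, the finite length abelian category $\PP_\sigma(\phi)$ is preserved by $E\mapsto E(K)$.

\subsection{Walls}
For a fixed object, stability is an open condition on $\sigma$ and semistability is a closed one. The walls for $\v$ are locally finite, and each lies in a locus $\{Z_\sigma(\x)\in\R Z_\sigma(\v)\}$ with $\x\in\Lambda\setminus\Q\v$. Off the walls, the sets of stable and of semistable objects of class $\v$ are locally constant; such $\sigma$ are called \emph{generic}. See \cite[Section 9]{Bri08} and \cite[Proposition 3.3]{BM11}.

\subsection{Moduli stacks and moduli spaces}
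On either $X$ or $\X$, and for any $\sigma$ in the distinguished component, the semistable objects of class $\v$ and fixed phase form an algebraic stack $\MM_\sigma(\v)$ of finite type \cite{Tod08,Nue16}. It is open in Lieblich's stack of complexes \cite{Lie06}. The choice of phase only affects it by an even shift. The stable locus $\MM^s_\sigma(\v)$ is open, and is a $\C^*$-gerbe over an algebraic space $M^s_\sigma(\v)$ with tangent spaces $\Ext^1(E,E)$. Passing from $\MM^s_\sigma(\v)$ to $M^s_\sigma(\v)$ raises dimensions by one. Since obstructions lie in $\Ext^2(E,E)$, and $\ext^1(E,E)-\ext^2(E,E)-\hom(E,E)=\v^2$,
\begin{equation}\label{eqn:Lower}
\text{every irreducible component of $\MM_\sigma(\v)$ has dimension at least $\v^2$.}
\end{equation}
For generic $\sigma\in\Stabd(X)$, the projective scheme $M_\sigma(\v)$ of S-equivalence classes is the good moduli space of $\MM_\sigma(\v)$ \cite{Nue16,Yos16,AHH23}. Thus an open substack that is a union of S-equivalence classes has a good moduli space, which is open in $M_\sigma(\v)$.

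\section{Dimension estimates of substacks of Jordan--H\"older filtrations}\label{sec:Dimension}

In this section we bound the dimension of the locus of semistable objects whose stable factors have given classes. The stability condition $\sigma\in\Stabd(X)$ is arbitrary, and all objects on $X$ lie in $\PP_\sigma(1)$. For two such objects $A$ and $B$, Serre duality shows that $\Ext^i(B,A)=0$ for $i\neq0,1,2$ and that
\begin{equation}\label{eqn:RR}
\ext^1(B,A)-\hom(B,A)=\langle\v(A),\v(B)\rangle+\hom(A(K),B).
\end{equation}

We start with stable objects. For $\w\in\Lambda$, set $e(\w)=1$ if $\w=\varpi_*\f$ for some $\f\in N$ such that either $\w^2=-2$, or $\w^2=0$ and $\iota\f=\f$. Otherwise set $e(\w)=0$.

\begin{Lem}\label{Lem:Stable}
Let $\w$ be the class of a $\sigma$-stable object $T$. Then $\w^2\geq-2$ and
\[
\dim M^s_\sigma(\w)\leq\w^2+1+e(\w).
\]
If $\w^2<0$, then $\Ext^1(T,T)=\Ext^1(T,T(K))=0$.
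\end{Lem}

\begin{proof}
The two $\Ext$ groups are Serre dual. By \eqref{eqn:RR}, their dimension is $\w^2+1$ if $T\not\cong T(K)$, and $\w^2+2$ otherwise. So we need only consider the locus where $T\cong T(K)$. There $T\cong\varpi_*F$ for some $F\in\Db(\X)$ by \cite[Proposition 2.5]{BrM17}, and $\w^2$ is even. If $\w^2<0$, then $\w^2=-2$, $e(\w)=1$, and all claims hold.

Suppose that $\w^2\geq0$, and put $\f=\v(F)$. The object $F$ is $\widetilde\sigma$-semistable because it is a summand of $\varpi^*T$, and $\End(F)\subset\End(T)=\C$. Hence $F$ depends on at most $\ext^1(F,F)=\f^2+2$ parameters. By \eqref{eqn:Anti},
\[
-8\leq4\f^2=(\f+\iota\f)^2+(\f-\iota\f)^2=2\w^2+(\f-\iota\f)^2\leq2\w^2.
\]
So only finitely many $\f$ occur, and $\f^2+2\leq\w^2/2+2$, with equality only if $\iota\f=\f$. It follows that $\f^2+2\leq\w^2+1$, unless $\w^2=0$ and $\iota\f=\f$. In that case $\f^2+2=2$ and $e(\w)=1$.
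\end{proof}

Next we record the usual count of extensions (cf.\ \cite[Proposition 6.2]{Bri12}).

\begin{Lem}\label{Lem:Ext}
Let $\cA\subset\MM_\sigma(\ba)$ and $\cB\subset\MM_\sigma(\bb)$ be constructible, and fix $\epsilon\geq0$. The objects $E$ admitting an exact sequence $0\to A\to E\to B\to0$ with $A\in\cA$, $B\in\cB$ and $\hom(A(K),B)=\epsilon$ form a constructible set of dimension at most
\[
\dim\cA+\dim\cB+\langle\ba,\bb\rangle+\epsilon.
\]
\end{Lem}

\begin{proof}
Stratify $\cA\times\cB$ so that all $\ext^i(B,A)$ are constant on each stratum. Over a stratum, the exact sequences form a stack with fibers $[\Ext^1(B,A)/\Hom(B,A)]$. By \eqref{eqn:RR}, the relevant fibers have dimension $\langle\ba,\bb\rangle+\epsilon$. The map sending a sequence to its middle term is injective on automorphism groups, so it does not raise dimension.
\end{proof}

For classes $\w_1,\dots,\w_n$ with sum $\v$, let $\JJ_\sigma(\w_1,\dots,\w_n)\subset\MM_\sigma(\v)$ be the locus of objects whose Jordan--H\"older factors, listed with multiplicity in some order, have these classes. It is constructible by Lemma \ref{Lem:Ext}.

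\begin{Prop}\label{Prop:JH}
We have
\begin{equation}\label{eqn:JH}
2\dim\JJ_\sigma(\w_1,\dots,\w_n)\leq\v^2+\sum_{j\,:\,\w_j^2\geq0}\bigl(\w_j^2+2e(\w_j)\bigr).
\end{equation}
If $n=2$ and $\w_1\neq\w_2$, then also
\begin{equation}\label{eqn:JH2}
\dim\JJ_\sigma(\w_1,\w_2)\leq\v^2-\langle\w_1,\w_2\rangle+e(\w_1)+e(\w_2).
\end{equation}
\end{Prop}

\begin{proof}
The bound \eqref{eqn:JH2} follows from Lemma \ref{Lem:Stable} and from Lemma \ref{Lem:Ext} with $\epsilon=0$.

For \eqref{eqn:JH}, take $E\in\JJ_\sigma(\w_1,\dots,\w_n)$ and group its stable factors into distinct orbits $\{T_i,T_i(K)\}$, $1\leq i\leq r$. We construct a filtration $0=E_0\subset\dots\subset E_m=E$ inductively. Given $E_{k-1}\neq E$, choose $i$ such that $T_i$ or $T_i(K)$ embeds in $E/E_{k-1}$. Let $S_k=E_k/E_{k-1}$ be the sum of \emph{all} subobjects of $E/E_{k-1}$ isomorphic to $T_i$ or $T_i(K)$, and say that $k$ has color $i$. Put
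\[
\s_k=\v(S_k),\qquad h_k=\hom(S_k,S_k),\qquad\epsilon_k=\hom(S_k(K),E/E_k).
\]
The $S_k$ are semisimple, so $\hom(S_k(K),S_l)$ is the dot product of two vectors of multiplicities. Hence
\begin{equation}\label{eqn:CS}
2\hom(S_k(K),S_l)\leq h_k+h_l.
\end{equation}

There are finitely many possibilities for the discrete data, namely the classes $\v(T_i)$, the colors, the multiplicities in each $S_k$, and the numbers $h_k$ and $\epsilon_k$. Fix one of them. If the $T_i$ are fixed as well, then so are the $S_k$. Applying Lemma \ref{Lem:Ext} to
\[
0\to S_k\to E/E_{k-1}\to E/E_k\to0
\]
for $k=m,\dots,1$ shows that the possible $E$ form a set of dimension at most
\[
\sum_k(\epsilon_k-h_k)+\sum_{k<l}\langle\s_k,\s_l\rangle=\frac{\v^2}{2}+\sum_k\Bigl(\epsilon_k-h_k-\frac{\s_k^2}{2}\Bigr).
\]
Letting the $T_i$ vary adds at most $\sum_i\dim M^s_\sigma(\v(T_i))$. So twice the dimension of our stratum is at most $\v^2+\sum_i\gamma_i$, where
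\[
\gamma_i=2\dim M^s_\sigma(\v(T_i))+\sum_{k\text{ of color }i}(2\epsilon_k-2h_k-\s_k^2).
\]
Fix $i$ and write $\w=\v(T_i)$. Each color accounts for at least one index $j$, and the terms of the sum in \eqref{eqn:JH} are nonnegative. So it suffices to show that $\gamma_i\leq0$ if $\w^2<0$, and that $\gamma_i\leq\w^2+2e(\w)$ if $\w^2\geq0$.

Suppose that $\w^2<0$, and let $k$ have color $i$. By Lemma \ref{Lem:Stable}, we have $\dim M^s_\sigma(\w)=0$ and $\Ext^1(T_i\oplus T_i(K),S_k)=0$. A copy of $T_i$ or $T_i(K)$ in $E/E_k$ would therefore lift to $E/E_{k-1}$, contradicting the definition of $S_k$. Thus $\epsilon_k=0$. Moreover $-\s_k^2=h_k+\hom(S_k(K),S_k)\leq2h_k$ by \eqref{eqn:RR} and \eqref{eqn:CS}. Hence $\gamma_i\leq0$.

Suppose that $\w^2\geq0$. If $k$ is the last index of color $i$, then $\epsilon_k=0$. For any other $k$ of color $i$, let $l$ be the next index of that color. Neither $T_i$ nor $T_i(K)$ is a stable factor of $E_{l-1}/E_k$, so
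\[
\Hom(S_k(K),E/E_k)\hookrightarrow\Hom(S_k(K),E/E_{l-1})=\Hom(S_k(K),S_l).
\]
By \eqref{eqn:CS}, $2\epsilon_k\leq h_k+h_l$. Summing over the indices of color $i$ gives
\[
\sum(2\epsilon_k-2h_k)\leq-h_{\mathrm{first}}-h_{\mathrm{last}}\leq-2.
\]
Each of these $\s_k$ is a positive multiple of $\w$, so $\sum\s_k^2\geq\w^2$. Lemma \ref{Lem:Stable} now yields
\[
\gamma_i\leq2(\w^2+1+e(\w))-2-\w^2=\w^2+2e(\w).\qedhere
\]
\end{proof}

\section{The hyperbolic space associated to a Mukai vector}\label{sec:Hyperbolic}

We now choose the stability conditions to which Proposition \ref{Prop:JH} will be applied. For the rest of the paper, fix $\v\in\Lambda$ with $\v^2>0$, and put $\tv=\varpi^*\v$.

\subsection{Normalized stability conditions}
The space $\v^\perp\subset\Lambda_\R$ has signature $(1,10)$, so its vectors of positive square form two opposite convex cones. Let $\CC$ be the one whose elements $\eta$ satisfy $\varpi^*(-\v+i\eta)\in P^+(\X)$. For $\eta\in\CC$, the space $\eta^\perp\subset\Lambda_\R$ also has signature $(1,10)$.

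\begin{Def}
A stability condition $\sigma\in\Stabd(X)$ is \emph{normalized} if $\mho_\sigma=-\v+i\eta_\sigma$ for some $\eta_\sigma\in\CC$. We then take $\MM_\sigma(\v)$ to consist of objects of phase $1$. A vector $\eta\in\CC$ is \emph{very general} if $\eta^\perp\cap\Lambda\subset\Q\v$.
\end{Def}

If $\sigma$ is normalized, then the class $\w$ of any nonzero object of $\PP_\sigma(1)$ satisfies
\begin{equation}\label{eqn:Positive}
\langle\eta_\sigma,\w\rangle=0\qquad\text{and}\qquad\langle\v,\w\rangle>0.
\end{equation}

\begin{Lem}\label{Lem:Normalize}
For every generic $\sigma\in\Stabd(X)$ there is a normalized $\sigma'$ with $\eta_{\sigma'}$ very general and $\MM_{\sigma'}(\v)=\MM_\sigma(\v)$.
\end{Lem}

\begin{proof}
The kernel of $Z_\sigma$ is negative definite, so $Z_\sigma(\v)\neq0$. After moving $\sigma$ in its chamber off countably many real hypersurfaces, we have $Z_\sigma(\x)\notin\R Z_\sigma(\v)$ for all $\x\in\Lambda\setminus\Q\v$. The positive plane spanned by the real and imaginary parts of $\mho_\sigma$ meets $\v^\perp$ in a line. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$, we may therefore assume that the objects of $\MM_\sigma(\v)$ have phase $1$ and that
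\[
\mho_\sigma=-\ba+i\eta,\qquad\langle\eta,\v\rangle=\langle\eta,\ba\rangle=0,\qquad\langle\ba,\v\rangle>0.
\]
Then $\eta^\perp\cap\Lambda\subset\Q\v$.

The vectors $\ba$ and $\v$ lie in the same component of the positive cone of $\eta^\perp$. So for $0\leq t\leq1$, the vector $\ba_t=(1-t)\ba+t\v$ satisfies $\ba_t^2>0$ and $\langle\ba_t,\v\rangle>0$. Put $\mho_t=-\ba_t+i\eta$, so that $\varpi^*\mho_t\in P^+(\X)$. If $\f\in N$ is orthogonal to $\varpi^*\mho_t$, then $\varpi_*\f$ is a multiple of $\v$ orthogonal to $\ba_t$, and hence is zero. By \eqref{eqn:Anti}, $\f^2\neq-2$. Thus $\mho_t$ is a path in $P_0^+(X)$, and it lifts to a path in $\Stabd(X)$ starting at $\sigma$.

Along this path $Z(\v)$ is real, while $Z(\x)$ has imaginary part $\langle\eta,\x\rangle\neq0$ for all $\x\in\Lambda\setminus\Q\v$. So the path meets no wall, and we take $\sigma'$ to be its endpoint.
\end{proof}

\subsection{Mirrors}

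\begin{Def}
A class $\u\in N$ is a \emph{mirror class} if either
\begin{enumerate}
\item[(a)] $\u^2=-2$ and $\langle\u,\tv\rangle=0$, or
\item[(b)] $\u^2=0$, $\langle\u,\tv\rangle=2$ and $\iota\u=\u$.
\end{enumerate}
Its \emph{mirror} is $H_\u=\{\eta\in\v^\perp\mid\langle\varpi^*\eta,\u\rangle=0\}$. A vector $\eta\in\CC$ is \emph{regular} if it lies on no mirror.
\end{Def}

If $\eta$ is regular, then $-\v+i\eta\in P_0^+(X)$, because $\eta$ avoids the mirrors of type (a). Note also that $\varpi_*\u\notin\Q\v$ for every mirror class $\u$. Otherwise we would have $\varpi_*\u=0$ in case (a), contradicting \eqref{eqn:Anti}, and $\u\in\Q\tv$ in case (b), contradicting $\tv^2>0$. Hence mirrors are hyperplanes, and very general vectors are regular.

Let $\Gamma$ be the group of Hodge isometries of $H^*(\X,\Z)$ that commute with $\iota$ and fix $\tv$. It acts on $\Lambda_\Q$ and on $\v^\perp$. We let it act on $\CC$ by $g\cdot\eta=\pm g(\eta)$, with the sign chosen so that $g\cdot\eta\in\CC$. This action preserves the set of very general vectors.

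\begin{Lem}\label{Lem:Segment}
For any very general $\eta,\eta'\in\CC$ there is $g\in\Gamma$ such that every point of the segment from $g\cdot\eta$ to $\eta'$ is regular.
\end{Lem}

\begin{proof}
We first show that, if a mirror $H_\u$ contains a point $\zeta\in\CC$, then some element of $\Gamma$ acts on $\CC$ as the reflection in $H_\u$.

In case (a), both $\u$ and $\iota\u$ lie in the orthogonal complement of $\tv$ and $\varpi^*\zeta$ in $N_\R$, which is negative definite. The number $\langle\u,\iota\u\rangle=(\varpi_*\u)^2+2$ is even, and $\iota\u\neq-\u$ by \eqref{eqn:Anti}. By the Cauchy--Schwarz inequality, either $\iota\u=\u$ or $\langle\u,\iota\u\rangle=0$. We take $s_\u$ or $s_\u s_{\iota\u}$, respectively, where $s_\u(\x)=\x+\langle\x,\u\rangle\u$. This isometry lies in $\Gamma$, and it acts on invariant classes as the reflection along $\u+\iota\u$.

In case (b), we take
\begin{equation}\label{eqn:rho}
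\x\longmapsto-\x+\langle\x,\u\rangle\tv+\langle\x,\tv\rangle\u-\v^2\langle\x,\u\rangle\u.
\end{equation}
This integral map is $+1$ on the nondegenerate plane spanned by the invariant algebraic classes $\u$ and $\tv$, and it is $-1$ on the orthogonal complement. So it lies in $\Gamma$, and it acts on $\v^\perp$ as minus the reflection in $H_\u$. It therefore acts on $\CC$ as that reflection.

The group $\Gamma$ preserves the lattice of integral invariant classes orthogonal to $\tv$. So it acts on the hyperbolic space $\CC/\R_{>0}$ through a discrete group of isometries, and we may choose $g$ with $g\cdot\eta$ as close as possible to $\eta'$. Both of these points are regular. If a mirror met the segment between them, then reflecting $g\cdot\eta$ in it would give a point of the orbit strictly closer to $\eta'$.
\end{proof}

\section{Walls away from the mirrors}\label{sec:Walls}

We now combine the two previous sections. In the next result $\sigma$ may lie on any number of walls.

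\begin{Prop}\label{Prop:Codim}
Let $\sigma$ be normalized, with $\eta_\sigma$ regular.
\begin{enumerate}
\item The properly semistable locus in $\MM_\sigma(\v)$ has dimension at most $\v^2-1$.
\item If \eqref{eqn:Hyp} holds, then the locus of objects having a stable factor with class outside $\Q\v$ has dimension at most $\v^2-2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider a nonempty $\JJ=\JJ_\sigma(\w_1,\dots,\w_n)\subset\MM_\sigma(\v)$ with $n\geq2$. By \eqref{eqn:Positive}, each $\w_j$ lies in $\eta_\sigma^\perp$ and satisfies $0<\langle\v,\w_j\rangle<\v^2$. Since $\w_j^2\geq-2$ and $\v^\perp\cap\eta_\sigma^\perp$ is negative definite, there are only finitely many such $\JJ$. Write $e_j=e(\w_j)$.

If $\w_j^2>0$, then the Hodge index inequality in $\eta_\sigma^\perp$ gives
\begin{equation}\label{eqn:Pos}
\w_j^2\leq\langle\v,\w_j\rangle^2/\v^2<\langle\v,\w_j\rangle.
\end{equation}
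If $\w_j^2=0$, then
\begin{equation}\label{eqn:Iso}
\langle\v,\w_j\rangle\geq2+e_j.
\end{equation}
Indeed, if $\langle\v,\w_j\rangle=1$, then $\varpi^*\w_j$ is a mirror class of type (b). If $\langle\v,\w_j\rangle=2$ and $e_j=1$, then $\frac12\varpi^*\w_j$ is one. In either case $\eta_\sigma$ would lie on the mirror.

Since $\v^2=\sum_j\langle\v,\w_j\rangle$, we can rewrite \eqref{eqn:JH} as
\[
2(\v^2-\dim\JJ)\geq\sum_{\w_j^2<0}\langle\v,\w_j\rangle+\sum_{\w_j^2\geq0}\bigl(\langle\v,\w_j\rangle-\w_j^2-2e_j\bigr).
\]
By \eqref{eqn:Positive}, \eqref{eqn:Pos} and \eqref{eqn:Iso}, every term on the right is a positive integer. Hence $\dim\JJ\leq\v^2-n/2$. This proves (1), and also the bound in (2) when $n\geq3$.

It remains to treat $n=2$ with $\w_1$ and $\w_2$ linearly independent. Put
\[
p=\langle\w_1,\w_2\rangle=\langle\v,\w_j\rangle-\w_j^2\qquad(j=1,2).
\]
If $\w_j^2<0$, then $p\geq1-\w_j^2\geq2+e_j$. If $\w_j^2=0$, then $p\geq2+e_j$ by \eqref{eqn:Iso}. If both squares are positive, then $p>0$ and $p^2>\w_1^2\w_2^2$, so $p\geq2$. Thus $p\geq2+\max(e_1,e_2)$ in all cases, and \eqref{eqn:JH2} gives $\dim\JJ\leq\v^2-2$ unless $e_1=e_2=1$ and $p=3$.

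In this last case, write $\w_j=\varpi_*\f_j$ as in the definition of $e$. Since
\[
3=\langle\f_1+\iota\f_1,\f_2\rangle=\langle\f_1,\f_2+\iota\f_2\rangle
\]
is odd, neither $\f_j$ is $\iota$-invariant. It follows that $\Pic(\X)\neq\varpi^*\Pic(X)$. It also follows that $\w_1^2=\w_2^2=-2$, so that $\v^2=2$. This is excluded by \eqref{eqn:Hyp}.
\end{proof}

\section{Equivalences from the covering K3 surface}\label{sec:Cover}

The last ingredient is that the moduli space of a normalized $\sigma$ depends only on the $\Gamma$-orbit of $\eta_\sigma$. The case $g=1$ of the next result compares different sheets of the covering $\Stabd(X)\to P_0^+(X)$.

\begin{Prop}\label{Prop:Lift}
Let $\sigma$ and $\sigma'$ be normalized, with $\eta_{\sigma'}=g\cdot\eta_\sigma$ for some $g\in\Gamma$. Then there is an (anti-)autoequivalence $\Phi$ of $\Db(X)$ that maps $\PP_\sigma(1)$ onto $\PP_{\sigma'}(1)$ and induces an isomorphism $\MM_\sigma(\v)\cong\MM_{\sigma'}(\v)$.
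\end{Prop}

\begin{proof}
If $g(\eta_\sigma)=\eta_{\sigma'}$, put $\kappa=\widetilde\sigma$ and $h=g$. If $g(\eta_\sigma)=-\eta_{\sigma'}$, put $\kappa=\widetilde\sigma^\vee$ and $h=g\circ D$. In both cases $\kappa\in\Stabd(\X)$ is $\iota^*$-invariant, and $h$ is a Hodge isometry commuting with $\iota$. Moreover $h(\mho_\kappa)=\mho_{\widetilde\sigma'}$, where in the second case we use \eqref{eqn:Dual}. In particular $h$ preserves $P^+(\X)$.

Lift $h$ to an autoequivalence by Theorem \ref{Thm:K3}(2), and correct it by a deck transformation. By Theorem \ref{Thm:K3}(1), we obtain an autoequivalence $\Psi$ of $\Db(\X)$, \emph{unique} up to isomorphism, that induces $h$ and sends $\kappa$ to $\widetilde\sigma'$. The functor $\iota^*\circ\Psi\circ\iota^*$ has the same two properties, so it is isomorphic to $\Psi$. By Theorem \ref{Thm:Enriques}(2), $\Psi$ descends to an autoequivalence $\Phi_0$ of $\Db(X)$.

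Set $\Phi=\Phi_0$ in the first case, and $\Phi(E)=\Phi_0(E^\vee)[2]$ in the second. Semistability and phases can be tested after applying $\varpi^*$, so $\Phi(\PP_\sigma(1))=\PP_{\sigma'}(1)$. The functor $\Phi$ acts on $\Lambda$ as $g$, so it fixes $\v$. Finally, Fourier--Mukai transforms and the derived dual are defined on families and commute with base change, so $\Phi$ induces an isomorphism of stacks.
\end{proof}

\section{Main theorem}\label{sec:Main}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemma \ref{Lem:Normalize}, we may assume that $\sigma$ and $\tau$ are normalized, with $\eta_\sigma$ and $\eta_\tau$ very general. By Lemma \ref{Lem:Segment}, there is $g\in\Gamma$ such that
\[
\eta_t=(1-t)\,g\cdot\eta_\sigma+t\,\eta_\tau
\]
is regular for all $t\in[0,1]$. The path $-\v+i\eta_t$ lies in $P_0^+(X)$, so it lifts to a path $\sigma_t$ of normalized stability conditions with $\sigma_1=\tau$. For $\x\in\Lambda\setminus\Q\v$, the affine function $t\mapsto\langle\eta_t,\x\rangle$ is nonzero at both endpoints. Hence $\sigma_t$ lies on a wall only for $t$ in a finite set $W\subset(0,1)$.

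Proposition \ref{Prop:Lift} gives an (anti-)autoequivalence $\Phi$ inducing $M_\sigma(\v)\cong M_{\sigma_0}(\v)$. It therefore suffices to prove the theorem for $\sigma_0$ and $\sigma_1$, with the identity functor. Let
\[
\UU=\MM^s_{\sigma_0}(\v)\cap\MM^s_{\sigma_1}(\v),
\]
and let $U$ be the corresponding common open subset of $M_{\sigma_0}(\v)$ and $M_{\sigma_1}(\v)$. We estimate its complement in $M_{\sigma_0}(\v)$; the argument for $\sigma_1$ is the same.

\textbf{Density:} Let $E\in\MM^s_{\sigma_0}(\v)\setminus\UU$, and let $t$ be the first parameter at which $E$ is not stable. Then $t\in W$, and $E$ is properly $\sigma_t$-semistable. So $\MM_{\sigma_0}(\v)\setminus\UU$ is covered by the properly $\sigma_t$-semistable loci for $t\in W\cup\{0\}$. By Proposition \ref{Prop:Codim}(1), it has dimension at most $\v^2-1$. By \eqref{eqn:Lower}, $\UU$ is dense in $\MM_{\sigma_0}(\v)$. Hence $U$ is dense in $M_{\sigma_0}(\v)$, and every component of $M_{\sigma_0}(\v)$ has dimension at least $\v^2+1$. This proves part (1) and the first assertion of part (2).

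\textbf{Codimension:} Assume \eqref{eqn:Hyp}. For $E$ and $t$ as above, some $\sigma_t$-stable factor of $E$ has class outside $\Q\v$. Otherwise all the factors would remain stable of phase $1$ for slightly smaller $t$, where $E$ is stable. By Proposition \ref{Prop:Codim}(2), $M^s_{\sigma_0}(\v)\setminus U$ therefore has dimension at most $\v^2-1$, so codimension at least two.

Since $\eta_0$ is very general, the remaining points of $M_{\sigma_0}(\v)\setminus U$ are direct sums of $n\geq2$ stable objects with classes $\w_j\in\Q_{>0}\v$. By Lemma \ref{Lem:Stable}, those of a given type form a set of dimension at most
\[
\sum_j(\w_j^2+1)=\v^2+n-2\sum_{j<k}\langle\w_j,\w_k\rangle.
\]
Each $\langle\w_j,\w_k\rangle$ is a positive integer. So this is at most $\v^2-1$ unless $n=2$ and $\langle\w_1,\w_2\rangle=1$. This finishes the proof, except when $\v=2\v_0$ with $\v_0^2=1$.

\textbf{The case $\v=2\v_0$, $\v_0^2=1$:} Here we enlarge $U$. By \eqref{eqn:Positive}, the stable factors of a $\sigma_t$-semistable object of class $\v_0$ pair with $\v_0$ to give positive integers with sum $1$. So every such object is stable. As stability is open and semistability is closed in $t$, the stack $\MM_{\sigma_t}(\v_0)$ does not depend on $t$.

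For both $\sigma_0$ and $\sigma_1$, the properly semistable objects of class $\v$ are exactly the extensions of two objects of this stack. Thus the open substack $\MM_{\sigma_0}(\v)\cap\MM_{\sigma_1}(\v)$ contains all of them, and is a union of S-equivalence classes for both stability conditions. Its good moduli space is a common open subset of $M_{\sigma_0}(\v)$ and $M_{\sigma_1}(\v)$, on which the polystable representatives agree. Its complement in $M_{\sigma_i}(\v)$ lies in $M^s_{\sigma_i}(\v)\setminus U$, which we have shown to have codimension at least two.
\end{proof}

\begin{thebibliography}{MMS09}

\bibitem[AHH23]{AHH23} J.~Alper, D.~Halpern-Leistner, and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[BM11]{BM11} A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. 160 (2011).

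\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[Bec20]{Bec20} T.~Beckmann, \emph{Birational geometry of moduli spaces of stable objects on Enriques surfaces}, Selecta Math. 26 (2020), arXiv:1810.02165.

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[Bri12]{Bri12} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. 229 (2012).

\bibitem[BrM17]{BrM17} T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J. Geom. Phys. 122 (2017), arXiv:math/9811101.

\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem[Har12]{Har12} H.~Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, Math. Ann. 354 (2012), arXiv:1012.3121.

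\bibitem[Huy16]{Huy16} D.~Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, Adv. Stud. Pure Math. 69 (2016), arXiv:1309.6528.

\bibitem[Kim98]{Kim98} H.~Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces}, Nagoya Math. J. 150 (1998).

\bibitem[Lie06]{Lie06} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem[MMS09]{MMS09} E.~Macr\`i, S.~Mehrotra, and P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009), arXiv:0705.3752.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and Differential Geometry, Springer Proc. Math. 8 (2011).

\bibitem[Nue16]{Nue16} H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. Lond. Math. Soc. 113 (2016), arXiv:1406.0908.

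\bibitem[NTT26]{NTT26} H.~Nuer, T.~Tajakka, and S.~Tirabassi, \emph{Fourier--Mukai realizations of walls on twisted surfaces}, arXiv:2612.35394.

\bibitem[NY20]{NY20} H.~Nuer and K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. 372 (2020), arXiv:1901.04848.

\bibitem[Tod08]{Tod08} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).

\bibitem[Yos16]{Yos16} K.~Yoshioka, \emph{Some remarks on Bridgeland stability conditions on K3 and Enriques surfaces}, arXiv:1607.04946.

\bibitem[Yos26]{Yos26} K.~Yoshioka, \emph{Birational maps of moduli spaces of stable sheaves on a K3 surface induced by Fourier--Mukai transforms}, arXiv:2610.19437.

\end{thebibliography}

\end{document}
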